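\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathcal Q}

\begin{document}

\title[Hat functions and the $T1$ theorem in Dunkl setting]
{Hat functions, a variance identity and\\ the $T1$ theorem in Dunkl setting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 42B20; Secondary 42B25, 43A85}
\keywords{Dunkl-Calder\'on-Zygmund singular integral, $T1$ theorem, hat
function, doubling measure}

\begin{abstract}
We give a short proof of the $T1$ theorem of Tan, Han, Han, Lee and Li for
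singular integrals whose kernels are controlled jointly by the Euclidean
distance and the distance between orbits of a finite reflection group. The
operator is expanded in piecewise linear hat functions, and only functions of
the same scale are ever paired. All the orthogonality comes from one
telescoping identity for variances. The proof needs no commutation lemma,
molecules, reproducing formula or Cotlar-Stein lemma, and it does not use any
other $T1$ theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of main result}

The $T1$ theorem of David and Journ\'e \cite{DJ} decides whether a singular
integral is bounded on $L^2$ by testing it on bump functions and on the
constant $1$. In the Dunkl setting a kernel may be singular along a whole orbit
of a reflection group, and the corresponding criterion is due to Tan, Han, Han,
Lee and Li \cite{T1,T2}. In this paper we prove their theorem, in both
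directions and under their hypotheses, by an elementary argument. We first fix
the setting and describe the earlier proofs.

\subsection{Background on the Dunkl setting and earlier proofs}
\ \\

Let $\mathcal R$ be a normalized root system in $\R^N$, $G$ its reflection
group and $\kappa\geqslant0$ a $G$-invariant function on $\mathcal R$. Put
$$d\omega(x)=\prod_{\alpha\in\mathcal R}|\langle\alpha,x\rangle|^{\kappa(\alpha)}dx,
\qquad d(x,y)=\min_{\sigma\in G}\|x-\sigma(y)\|.$$
The function $d$ is symmetric, obeys the triangle inequality and is at most
$\|x-y\|$. We write $B(x,r)$ for open Euclidean balls,
$B_d(x,r)=\{y:d(x,y)<r\}$, and
$$V(x,r)=\omega(B(x,r)),\qquad V(x,y,r)=\max\{V(x,r),V(y,r)\}.$$
The measure $\omega$ is $G$-invariant and doubling, that is,
$V(x,2r)\lesssim V(x,r)$; see \cite{ADH}. Consequently
\begin{equation}\label{vol}
\omega(B_d(x,r))\leqslant |G|\,V(x,r),\qquad\text{and}\qquad
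V(x,r)\sim V(y,r)\ \text{ if }d(x,y)\lesssim r.
\end{equation}
The integral of $1/V(x,d(x,y))$ over $\{y:t\leqslant d(x,y)<2t\}$ is therefore
bounded uniformly in $x$ and $t$. Summing geometric series gives, for
$\varepsilon>0$,
\begin{equation}\label{ann}
\int_{d(x,y)<r}\Big(\frac{d(x,y)}r\Big)^{\varepsilon}\frac{d\omega(y)}{V(x,d(x,y))}
+\int_{d(x,y)\geqslant r}\Big(\frac r{d(x,y)}\Big)^{\varepsilon}\frac{d\omega(y)}{V(x,d(x,y))}
\lesssim1.
\end{equation}
Here and below we disregard the null set on which $d(x,y)=0$.

The class of operators in \cite{T1,T2} is modelled on the heat and Poisson
kernel estimates of Dziuba\'nski and Hejna \cite{DH}. The proof of the $T1$
theorem in \cite{T1} follows the scheme of David, Journ\'e and Semmes
\cite{DJS}. A version of Meyer's commutation lemma is used to show that $T$ maps
smooth molecules to weak smooth molecules when $T1=T^*1=0$. This yields almost
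orthogonal estimates between different scales. These are combined with the
Cotlar-Stein lemma and with Coifman's decomposition of the identity, whose main
term has to be inverted on $L^2$ and on a H\"older space. The general case then
relies on the discrete reproducing formula and the paraproducts of \cite{HMY}.

Shi, Han and Liu \cite{SHL} recently took the same route in the
$(k,a)$-generalized Laguerre setting. A different device appears in the work of
Han, Lee, Li, Sawyer and Wu \cite{HLLSW} on truncated commutators. They lift
the operator to a matrix of singular integrals on a Weyl chamber, estimate the
layers along the walls, and quote the $T1$ theorem on spaces of homogeneous
type. One may ask whether the Dunkl $T1$ theorem can be proved directly, with
none of this machinery. We show that it can.

\subsection{Statement of main result}
\ \\

Fix $0<\eta\leqslant1$. Let $C_0^\eta$ be the space of compactly supported
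functions on $\R^N$ with
$\|f\|_\eta=\sup_{x\ne y}|f(x)-f(y)|/\|x-y\|^\eta<\infty$, and let
$C^\eta_{0,0}$ consist of those with $\int f\,d\omega=0$. Pairings are bilinear,
and all $L^p$ norms refer to $\omega$. The definitions below are those of
\cite{T1}.

\begin{definition}\label{sio}
A linear operator $T:C_0^\eta\to(C_0^\eta)'$ is a
\emph{Dunkl-Calder\'on-Zygmund singular integral operator} if
\begin{equation}\label{rep}
\langle Tf,g\rangle=\iint K(x,y)f(y)g(x)\,d\omega(y)d\omega(x)
\qquad\text{when }\supp f\cap\supp g=\emptyset,
\end{equation}
where, for some $0<\varepsilon\leqslant1$ and $C_K<\infty$,
\begin{align}
|K(x,y)|&\leqslant\frac{C_K}{V(x,d(x,y))}\Big(\frac{d(x,y)}{\|x-y\|}\Big)^\varepsilon,
\label{size}\\
|K(x',y)-K(x,y)|&\leqslant\frac{C_K}{V(x,d(x,y))}\Big(\frac{\|x-x'\|}{\|x-y\|}\Big)^\varepsilon
\quad\text{if }\|x-x'\|\leqslant\tfrac12d(x,y),\label{smx}\\
|K(x,y')-K(x,y)|&\leqslant\frac{C_K}{V(x,d(x,y))}\Big(\frac{\|y-y'\|}{\|x-y\|}\Big)^\varepsilon
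\quad\text{if }\|y-y'\|\leqslant\tfrac12d(x,y).\label{smy}
\end{align}
\end{definition}

The integral in \eqref{rep} converges absolutely by \eqref{ann}. By
\eqref{vol}, the transpose $T^*$, given by
$\langle T^*f,g\rangle=\langle Tg,f\rangle$, belongs to the same class.

Let $\psi\in C^\eta_{0,0}$ be supported in $B(x_0,r)$, and let
$\chi\in C_0^\eta$ satisfy $0\leqslant\chi\leqslant1$ and $\chi=1$ on
$B_d(x_0,2r)$. One defines
\begin{equation}\label{T1def}
\langle T1,\psi\rangle=\langle T\chi,\psi\rangle
+\iint[K(x,y)-K(x_0,y)](1-\chi(y))\psi(x)\,d\omega(y)d\omega(x).
\end{equation}
By \eqref{smx} and \eqref{ann}, the integral converges absolutely and is
$O(C_K\|\psi\|_1)$. By \eqref{rep} and $\int\psi\,d\omega=0$, the right side
does not depend on $\chi$. So dominated convergence gives
\begin{equation}\label{T1lim}
\langle T1,\psi\rangle=\lim_{n\to\infty}\langle T\chi_n,\psi\rangle
\end{equation}
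whenever $\chi_n\in C_0^\eta$, $0\leqslant\chi_n\leqslant1$, and on each ball
$\chi_n=1$ for all large $n$. We write $T1\in BMO(\R^N,\omega)$ if
$\langle T1,\psi\rangle=\int b\psi\,d\omega$ for all $\psi\in C^\eta_{0,0}$,
where
$$\|b\|_{BMO}=\sup_B\inf_{c\in\mathbb C}\frac1{\omega(B)}\int_B|b-c|\,d\omega<\infty$$
and $B$ runs over Euclidean balls.

\begin{definition}\label{wbp}
The operator $T$ has the \emph{weak boundedness property}, written $T\in WBP$,
if its distribution kernel satisfies
$$|\langle K,F\rangle|\leqslant C\,V(x_0,y_0,r)$$
whenever $\supp F\subseteq B(x_0,r)\times B(y_0,r)$, $\|F\|_\infty\leqslant1$,
and $\|F(\cdot,y)\|_\eta,\|F(x,\cdot)\|_\eta\leqslant r^{-\eta}$ for all $x,y$.
\end{definition}

If the two definitions are given with different exponents, we let $\eta$ be the
larger one; this does not change the distribution kernel. Taking $x_0=y_0$ and
$F(x,y)=v(x)u(y)$, we see that $T\in WBP$ implies
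\begin{equation}\label{W}
\begin{gathered}
|\langle Tu,v\rangle|\leqslant C_WV(x_0,r)\quad
\text{for all $u,v$ supported in $B(x_0,r)$}\\
\text{with }\|u\|_\infty,\|v\|_\infty\leqslant1\text{ and }
\|u\|_\eta,\|v\|_\eta\leqslant r^{-\eta}.
\end{gathered}
\end{equation}

The following is the $T1$ theorem of \cite{T1}, published as
\cite[Theorem 1.3]{T2}.

\begin{theorem}\label{main}
A Dunkl-Calder\'on-Zygmund singular integral operator $T$ has a bounded
extension to $L^2(\R^N,\omega)$ if and only if
$${\rm(a)}\ T1\in BMO(\R^N,\omega),\qquad
{\rm(b)}\ T^*1\in BMO(\R^N,\omega),\qquad{\rm(c)}\ T\in WBP.$$
Condition {\rm(c)} may be replaced by \eqref{W}, and
$$\|T\|_{L^2\to L^2}\lesssim C_K+C_W+\|T1\|_{BMO}+\|T^*1\|_{BMO},$$
with a constant depending only on $N,|G|,\varepsilon,\eta$ and the doubling
constant of $\omega$.
\end{theorem}

We quote only two results from harmonic analysis, both classical for doubling
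measures \cite{CW,CW2}. The first is the bound $\|Mf\|_2\lesssim\|f\|_2$ for the
maximal function $Mf(x)=\sup_{B\ni x}\omega(B)^{-1}\int_B|f|\,d\omega$. The
second is the John-Nirenberg inequality in the form
\begin{equation}\label{JN}
\inf_{c\in\mathbb C}\int_B|b-c|^2d\omega\lesssim\|b\|_{BMO}^2\,\omega(B).
\end{equation}

Section 2 introduces the hat functions and proves the variance identity and a
Carleson estimate. Section 3 estimates $T$ at a single scale and proves Theorem
\ref{main}.

We close this section with some remarks on the origin of the method.
Telescoping $T$ along an approximation to the identity, and subtracting $T1$
inside each term, goes back to Coifman and Meyer \cite{CM}. Its discrete form is
due to Figiel \cite{F} and to Beylkin, Coifman and Rokhlin \cite{BCR}; see also
\cite{AY}. Closest to our argument is that of Grau de la Herr\'an and Hyt\"onen
\cite{GH}, who use Haar functions on random dyadic grids and treat several
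generations as one block. That splines are averages of indicators of random
dyadic cubes is the idea behind the construction of Auscher and Hyt\"onen
\cite{AH}. The level set argument in Lemma \ref{carl} is the usual proof of
Carleson's embedding theorem.

Our simplification is to work directly with the $\omega$-averages of $f$ against
hat functions. These obey the exact variance identity of a martingale, so
nothing has to be orthogonalized or inverted. Hat functions are Lipschitz, so
$T$ need not be extended to indicators and no boundary layers occur. They
overlap, so two nearby points always lie well inside a common hat, and no random
grid is needed. Of $\omega$ we use only doubling and $G$-invariance.

\section{Hat Functions and the Variance Identity}

\subsection{The variance identity}
\ \\

For $k\in\Z$ let $\Q^k$ be the family of dyadic cubes $Q=x_Q+[0,2^{-k})^N$,
$x_Q\in2^{-k}\Z^N$, with side length $\ell(Q)=2^{-k}$. An unrestricted sum
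$\sum_Q$ runs over all dyadic cubes. Put $B_Q=B(x_Q,2\sqrt N\ell(Q))$. We call
$u$ a \emph{bump at $Q$} if
$$\supp u\subseteq B_Q,\qquad\|u\|_\infty\leqslant1,\qquad
\|u\|_\eta\leqslant\ell(Q)^{-\eta}.$$
The hat function of $Q$, its mass, and the corresponding average of a locally
integrable function $f$ are
$$\varphi_Q(x)=\prod_{i=1}^N\Big(1-\frac{|x_i-(x_Q)_i|}{\ell(Q)}\Big)_+,\qquad
m_Q=\int\varphi_Q\,d\omega,\qquad f_Q=\frac1{m_Q}\int f\varphi_Q\,d\omega.$$
The function $\varphi_Q$ is a fixed multiple of a bump at $Q$. It is at least
$2^{-N}$ on $B(x_Q,\ell(Q)/2)$, so $m_Q\sim\omega(B_Q)\sim\omega(Q)$ by
doubling. Moreover,
\begin{equation}\label{refine}
\sum_{Q\in\Q^k}\varphi_Q=1,\qquad
\varphi_P=\sum_{Q\in\Q^k}\varphi_P(x_Q)\varphi_Q
\quad\text{if }\ell(P)\geqslant2^{-k}.
\end{equation}
For $N=1$, both sides of each identity agree on $2^{-k}\Z$ and are affine in
between. The general case follows by taking products. Integrating the second
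identity against $1$ and against $f$ gives
\begin{equation}\label{mean}
\sum_{Q\in\Q^k}\varphi_P(x_Q)m_Q=m_P,\qquad
\sum_{Q\in\Q^k}\varphi_P(x_Q)m_Qf_Q=m_Pf_P.
\end{equation}
Thus $f_P$ is a weighted mean of the numbers $f_Q$. The next lemma sums the
corresponding variances.

\begin{lemma}\label{var}
For $f\in L^2(\R^N,\omega)$ and every integer $j\geqslant1$,
$$\sum_{k\in\Z}\ \sum_{P\in\Q^{k-j}}\ \sum_{Q\in\Q^k}
\varphi_P(x_Q)\,m_Q|f_Q-f_P|^2\leqslant j\|f\|_2^2.$$
\end{lemma}

\begin{proof}
Let $e_k=\sum_{Q\in\Q^k}m_Q|f_Q|^2$. Since
$m_Q|f_Q|^2\leqslant\int|f|^2\varphi_Q\,d\omega$, we have
$0\leqslant e_k\leqslant\|f\|_2^2$. By \eqref{mean},
$$\sum_{Q\in\Q^k}\varphi_P(x_Q)m_Q|f_Q-f_P|^2
=\sum_{Q\in\Q^k}\varphi_P(x_Q)m_Q|f_Q|^2-m_P|f_P|^2.$$
The sum of this over $P\in\Q^{k-j}$ is $e_k-e_{k-j}$, and the sum over $k$
telescopes.
\end{proof}

For a compactly supported $f\in L^2(\R^N,\omega)$ define
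$$E_kf=\sum_{Q\in\Q^k}f_Q\varphi_Q,\qquad D_kf=E_{k+1}f-E_kf.$$
For $Q\in\Q^k$ and any locally integrable $f$ define
\begin{align*}
D_Qf&=\sum_{R\in\Q^{k+1}}\varphi_Q(x_R)(f_R-f_Q)\varphi_R,\\
\Delta_Q(f)&=\Big(\sum_{R\in\Q^{k+1}}\varphi_Q(x_R)\,m_R|f_R-f_Q|^2\Big)^{1/2}.
\end{align*}
From \eqref{refine}, \eqref{mean} and Lemma \ref{var} with $j=1$, respectively,
we get
\begin{equation}\label{dec}
D_kf=\sum_{Q\in\Q^k}D_Qf,\qquad\int D_Qf\,d\omega=0,\qquad
\sum_Q\Delta_Q(f)^2\leqslant\|f\|_2^2.
\end{equation}
Only $3^N$ cubes $R$ contribute to $D_Qf$. Each of them has
$\varphi_Q(x_R)\geqslant2^{-N}$, $m_R\sim m_Q$ and
$\supp\varphi_R\subseteq\supp\varphi_Q$. Hence
$|f_R-f_Q|\lesssim m_Q^{-1/2}\Delta_Q(f)$ for these $R$, and
\begin{equation}\label{isbump}
D_Qf\ \text{ is }\ Cm_Q^{-1/2}\Delta_Q(f)\ \text{ times a bump at $Q$ with integral zero.}
\end{equation}

\subsection{A Carleson estimate}

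\begin{lemma}\label{carl}
For $b\in BMO(\R^N,\omega)$ and $f,g\in L^2(\R^N,\omega)$,
$$\sum_Q|f_Q|\,\Big|\int b\,D_Qg\,d\omega\Big|\lesssim\|b\|_{BMO}\|f\|_2\|g\|_2.$$
\end{lemma}

\begin{proof}
Let $Q\in\Q^k$. Since $D_Qg$ has integral zero,
$$\Big|\int b\,D_Qg\,d\omega\Big|
=\Big|\sum_{R\in\Q^{k+1}}\varphi_Q(x_R)m_R(g_R-g_Q)(b_R-b_Q)\Big|
\leqslant\Delta_Q(b)\Delta_Q(g).$$
By Cauchy-Schwarz and \eqref{dec}, it is enough to prove that for every finite
family $\mathcal F$ of dyadic cubes,
\begin{equation}\label{emb}
\sum_{Q\in\mathcal F}|f_Q|^2\Delta_Q(b)^2\lesssim\|b\|_{BMO}^2\|f\|_2^2.
\end{equation}
If $Q\subseteq P$ are dyadic cubes, then $\supp\varphi_Q\subseteq B_P$, so
$\Delta_Q(b)=\Delta_Q((b-c)\mathbf 1_{B_P})$ for every constant $c$. Thus
\eqref{dec} and \eqref{JN} give
$$\sum_{Q\subseteq P}\Delta_Q(b)^2\lesssim\|b\|_{BMO}^2\,\omega(P).$$
For $\lambda>0$, the maximal cubes $P$ of
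$\{Q\in\mathcal F:|f_Q|>\lambda\}$ are disjoint. They lie in
$\{CMf>\lambda\}$, because $|f_P|\leqslant CMf$ on $B_P$. Therefore
$$\sum_{Q\in\mathcal F,\ |f_Q|>\lambda}\Delta_Q(b)^2
\lesssim\|b\|_{BMO}^2\,\omega(\{CMf>\lambda\}).$$
Integrating against $2\lambda\,d\lambda$ and using $\|Mf\|_2\lesssim\|f\|_2$
proves \eqref{emb}.
\end{proof}

\section{Single Scale Estimates and $T1$ Theorem}

\subsection{Dunkl-Calder\'on-Zygmund operators on bumps of the same scale}
\ \\

For $Q,R\in\Q^k$ and $\ell=2^{-k}$, define the symmetric quantities
$$a(Q,R)=\frac{m_Qm_R}{V(x_Q,x_R,\ell+d(x_Q,x_R))},\qquad
A(Q,R)=a(Q,R)\Big(\frac{\ell}{\ell+\|x_Q-x_R\|}\Big)^\varepsilon.$$
It matters that the last factor contains the Euclidean distance. When $R$ is
close to a distant reflection of $Q$, the averages $f_Q$ and $f_R$ are
unrelated, but this factor is small.

\begin{lemma}\label{bump}
Let $T$ be as in Definition \ref{sio} and satisfy \eqref{W}. Let $Q,R\in\Q^k$,
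let $u$ be a bump at $R$, and let $v$ be a bump at $Q$. Then
$$|\langle Tu,v\rangle|\lesssim(C_K+C_W)\,a(Q,R).$$
If $\int v\,d\omega=0$, the same estimate holds with $A(Q,R)$ in place of
$a(Q,R)$.
\end{lemma}

\begin{proof}
We may assume $C_K+C_W\leqslant1$. Let $\rho=2\sqrt N\ell$ be the radius of
$B_Q$ and $B_R$. In the first two cases below $d(x_Q,x_R)\leqslant4\rho$, so
$a(Q,R)\sim m_Q$ by \eqref{vol}.

\smallskip
Case 1: $\|x_Q-x_R\|\leqslant4\rho$. Both bumps are supported in
$B(x_Q,5\rho)$, and \eqref{W} gives
$|\langle Tu,v\rangle|\lesssim m_Q\sim A(Q,R)$.

\smallskip
Case 2: $d(x_Q,x_R)\leqslant4\rho<\|x_Q-x_R\|$. For $x\in B_Q$ and $y\in B_R$
we have $\|x-y\|\geqslant\frac12\|x_Q-x_R\|$ and $d(x,y)<6\rho$. By \eqref{rep},
\eqref{size} and \eqref{ann},
\begin{align*}
|\langle Tu,v\rangle|
&\lesssim\int_{B_Q}\int_{d(x,y)<6\rho}
\Big(\frac{d(x,y)}{\|x_Q-x_R\|}\Big)^\varepsilon
\frac{d\omega(y)\,d\omega(x)}{V(x,d(x,y))}\\
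&\lesssim m_Q\Big(\frac{\ell}{\|x_Q-x_R\|}\Big)^\varepsilon\sim A(Q,R).
\end{align*}

Case 3: $d(x_Q,x_R)>4\rho$. For $x\in B_Q$ and $y\in B_R$ we have
$$d(x,y)\sim\ell+d(x_Q,x_R),\qquad\|x-y\|\sim\ell+\|x_Q-x_R\|,$$
and hence $V(x,d(x,y))\sim V(x_Q,x_R,\ell+d(x_Q,x_R))$. Since
$\|u\|_1\|v\|_1\lesssim m_Qm_R$, \eqref{rep} and \eqref{size} give
$|\langle Tu,v\rangle|\lesssim a(Q,R)$. If $\int v\,d\omega=0$, we may replace
$K(x,y)$ by $K(x,y)-K(x_Q,y)$ in \eqref{rep}. As
$\|x-x_Q\|<\rho\leqslant\frac12d(x_Q,y)$, \eqref{smx} then gives
$|\langle Tu,v\rangle|\lesssim A(Q,R)$.
\end{proof}

\begin{lemma}\label{row}
Let $Q\in\Q^k$, and let $B,B'$ be any balls of radius $r\geqslant\ell=2^{-k}$.
Then
\begin{equation}\label{rowa}
\sum_{R\in\Q^k:\ x_R\in B'}a(Q,R)\lesssim m_Q\log\frac{2r}{\ell},
\end{equation}
and consequently
\begin{equation}\label{block}
\sum_{Q,R\in\Q^k:\ x_Q\in B,\ x_R\in B'}a(Q,R)\lesssim\omega(B)\log\frac{2r}\ell.
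\end{equation}
\end{lemma}

\begin{proof}
Let $t\geqslant\ell$. The cubes $R$ with $t\leqslant\ell+d(x_Q,x_R)<2t$ are
disjoint and lie in $B_d(x_Q,Ct)$. By \eqref{vol}, their masses $m_R$ add up to
$O(V(x_Q,t))$, so they contribute $O(m_Q)$ to \eqref{rowa}. The cubes with
$\ell+d(x_Q,x_R)\leqslant r$ are covered by $O(\log(2r/\ell))$ such ranges. For
the other cubes in \eqref{rowa}, the denominator of $a(Q,R)$ is at least
$V(x_R,r)\sim\omega(B')$. Since $\sum_{x_R\in B'}m_R\lesssim\omega(B')$, they
also contribute $O(m_Q)$. Summing \eqref{rowa} over $x_Q\in B$ gives
\eqref{block}.
\end{proof}

The next lemma takes the place of all almost orthogonal estimates.

\begin{lemma}\label{key}
For $f\in L^2(\R^N,\omega)$,
$$\sum_{k\in\Z}\ \sum_{Q,R\in\Q^k}A(Q,R)
\Big(\frac{\Delta_Q(f)^2}{m_Q}+|f_Q-f_R|^2\Big)\lesssim\|f\|_2^2.$$
\end{lemma}

\begin{proof}
For $Q,R\in\Q^k$ write $Q\approx_jR$ if $\|x_Q-x_R\|<2^{j-k}$. By the
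definition of $A$ and by \eqref{rowa},
\begin{equation}\label{shell}
A(Q,R)\lesssim\sum_{j\geqslant0:\ Q\approx_jR}2^{-j\varepsilon}a(Q,R),\qquad
\sum_{R:\ Q\approx_jR}a(Q,R)\lesssim(j+1)m_Q.
\end{equation}
Thus $\sum_{R\in\Q^k}A(Q,R)\lesssim m_Q$, and \eqref{dec} takes care of the
terms with $\Delta_Q(f)$.

Now let $Q\approx_jR$, and choose $P\in\Q^{k-j-2}$ with $x_P$ nearest to $x_Q$.
The coordinates of $x_Q-x_P$ have modulus at most $\frac12\ell(P)$, and those of
$x_R-x_P$ at most $\frac34\ell(P)$. So $\varphi_P(x_Q)$ and $\varphi_P(x_R)$
are both at least $4^{-N}$. Comparing $f_Q$ and $f_R$ with $f_P$, we obtain
$$|f_Q-f_R|^2\lesssim W_j(Q)+W_j(R),\qquad\text{where}\quad
W_j(Q)=\sum_{P\in\Q^{k-j-2}}\varphi_P(x_Q)|f_Q-f_P|^2.$$
By \eqref{shell}, the symmetry of $a$, and Lemma \ref{var},
\begin{align*}
\sum_{k\in\Z}\sum_{Q,R\in\Q^k}A(Q,R)|f_Q-f_R|^2
&\lesssim\sum_{j\geqslant0}2^{-j\varepsilon}(j+1)\sum_Qm_QW_j(Q)\\
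&\leqslant\sum_{j\geqslant0}2^{-j\varepsilon}(j+1)(j+2)\|f\|_2^2
\lesssim\|f\|_2^2.\qedhere
\end{align*}
\end{proof}

\subsection{Proof of the $T1$ theorem}

\begin{proof}[{\bf Proof of Theorem \ref{main}: necessity}]
Let $T$ be bounded on $L^2(\R^N,\omega)$. In this part the constants may depend
on $C_K$ and $\|T\|_{L^2\to L^2}$. Condition \eqref{W} is immediate from
Cauchy-Schwarz.

Let $\psi\in C^\eta_{0,0}$ be supported in $B=B(x_0,r)$, and take $\chi$ in
\eqref{T1def} supported in $B_d(x_0,4r)$. Then
$$|\langle T1,\psi\rangle|\lesssim\|\chi\|_2\|\psi\|_2+\|\psi\|_1
\lesssim\omega(B)^{1/2}\|\psi\|_2.$$
Such $\psi$ are dense among the functions in $L^2(B,\omega)$ with integral zero.
So $T1$ is represented on $B$ by a function $b^B$, unique up to an additive
constant, which can be chosen with
$\|b^B\|_{L^2(B,\omega)}\lesssim\omega(B)^{1/2}$. Adjusting the constants on the
balls $B(0,n)$, we get a single function $b$ such that $b-b^B$ is constant on
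$B$ for every $B$. This proves (a), and (b) follows in the same way.

For (c), let $F$ be as in Definition \ref{wbp} and choose $k_0$ with
$r\leqslant2^{-k_0}<2r$. For $k\geqslant k_0$ consider the interpolant
$$I_kF(x,y)=\sum_{Q,R\in\Q^k}F(x_Q,x_R)\varphi_Q(x)\varphi_R(y).$$
It is supported in $B(x_0,Cr)\times B(y_0,Cr)$, and
$\|F-I_kF\|_\infty\lesssim2^{-(k-k_0)\eta}$. Put $F_{k_0}=I_{k_0}F$ and
$F_k=I_kF-I_{k-1}F$ for $k>k_0$. Then
$\|F_k\|_\infty\lesssim2^{-(k-k_0)\eta}$, and $F_k=I_kF_k$ by \eqref{refine}.
Lemma \ref{bump} and \eqref{block} give
$$|\langle K,F_k\rangle|
=\Big|\sum_{Q,R\in\Q^k}F_k(x_Q,x_R)\langle T\varphi_R,\varphi_Q\rangle\Big|
\lesssim2^{-(k-k_0)\eta}(k-k_0+1)V(x_0,r).$$
Hence $L(F)=\lim_k\langle K,I_kF\rangle$ exists and $|L(F)|\lesssim V(x_0,r)$.

It remains to identify $L$. If $F(x,y)=g(x)f(y)$ with $f,g\in C_0^\eta$, then
$L(F)=\langle Tf,g\rangle$, because the interpolants of $f$ and $g$ converge in
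$L^2(\R^N,\omega)$. The bound just proved makes $L$ a distribution, so $L$ is the
distribution kernel of $T$. The same bound holds with $\eta/2$ in place of
$\eta$. So for an $\eta$-H\"older function $F$, the value $L(F)$ is also the
limit of the values of that kernel on the mollifications of $F$. This proves (c).
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{main}: sufficiency}]
Assume (a), (b) and \eqref{W}, normalized so that
$C_K+C_W+\|T1\|_{BMO}+\|T^*1\|_{BMO}\leqslant1$. Let $f,g\in C_0^\eta$ be
supported in $B(0,2^{-k_0})$. We must show that
$|\langle Tf,g\rangle|\lesssim\|f\|_2\|g\|_2$. We claim that
\begin{equation}\label{limit}
\langle Tf,g\rangle=\lim_{k\to\infty}\langle TE_kf,E_kg\rangle,
\end{equation}
and check this at the end. By telescoping,
\begin{equation}\label{tele}
\begin{aligned}
\langle Tf,g\rangle={}&\langle TE_{k_0}f,E_{k_0}g\rangle\\
&+\sum_{k\geqslant k_0}\Big(\langle TD_kf,D_kg\rangle+\langle TE_kf,D_kg\rangle
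+\langle T^*E_kg,D_kf\rangle\Big).
\end{aligned}
\end{equation}
The first term is a sum of $O(1)$ terms
$f_Rg_Q\langle T\varphi_R,\varphi_Q\rangle$ with $Q,R\in\Q^{k_0}$. Each of them
is $O(\|f\|_2\|g\|_2)$ by Lemma \ref{bump}, since
$a(Q,R)\lesssim(m_Qm_R)^{1/2}$, $m_R^{1/2}|f_R|\leqslant\|f\|_2$ and
$m_Q^{1/2}|g_Q|\leqslant\|g\|_2$.

Let $Q\in\Q^k$. Applying \eqref{T1lim} with
$\chi_n=\sum_{R\in\Q^k,\,\|x_R\|\leqslant n}\varphi_R$ gives
$$\langle TE_kf,D_Qg\rangle=f_Q\langle T1,D_Qg\rangle
+\sum_{R\in\Q^k}(f_R-f_Q)\langle T\varphi_R,D_Qg\rangle.$$
Therefore, by \eqref{dec}, \eqref{isbump} and Lemma \ref{bump},
\begin{align*}
&\sum_{k\geqslant k_0}\Big(|\langle TD_kf,D_kg\rangle|+|\langle TE_kf,D_kg\rangle|\Big)\\
&\quad\lesssim\sum_Q|f_Q|\,|\langle T1,D_Qg\rangle|
+\sum_{k\in\Z}\sum_{Q,R\in\Q^k}A(Q,R)
\Big(\frac{\Delta_R(f)}{m_R^{1/2}}+|f_R-f_Q|\Big)\frac{\Delta_Q(g)}{m_Q^{1/2}}.
\end{align*}
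The first sum is $O(\|f\|_2\|g\|_2)$ by Lemma \ref{carl}. So is the second, by
Cauchy-Schwarz with the symmetric weights $A(Q,R)$ and Lemma \ref{key}. The same
argument, with $T^*$ in place of $T$ and with $f$ and $g$ interchanged, bounds
the remaining terms of \eqref{tele}. Thus
$|\langle Tf,g\rangle|\lesssim\|f\|_2\|g\|_2$.

We return to \eqref{limit}, and now allow the constants to depend on $f$, $g$
and $k_0$. For $k\geqslant k_0$,
\begin{align*}
&\langle Tf,g\rangle-\langle TE_kf,E_kg\rangle\\
&\qquad=\sum_{Q,R\in\Q^k}\Big(\big\langle T((f-f_R)\varphi_R),g\varphi_Q\big\rangle
+\big\langle T(f_R\varphi_R),(g-g_Q)\varphi_Q\big\rangle\Big),
\end{align*}
and only cubes with $x_Q,x_R\in B(0,C2^{-k_0})$ contribute. On $\supp\varphi_R$
we have $|f-f_R|\lesssim2^{-k\eta}$, so
$$\|(f-f_R)\varphi_R\|_\eta\lesssim\|f\|_\eta+2^{-k\eta}\|\varphi_R\|_\eta\lesssim1.$$
Hence $(f-f_R)\varphi_R$ is $O(2^{-k\eta})$ times a bump at $R$, and likewise
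$(g-g_Q)\varphi_Q$ at $Q$. The functions $f_R\varphi_R$ and $g\varphi_Q$ are
$O(1)$ times bumps. By Lemma \ref{bump} and \eqref{block}, the sum is
$O(2^{-k\eta}(k-k_0+1))$, which tends to zero. This proves \eqref{limit}, and
with it Theorem \ref{main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADH} J.-Ph. Anker, J. Dziuba\'nski and A. Hejna, Harmonic functions,
conjugate harmonic functions and the Hardy space $H^1$ in the rational Dunkl
setting, J. Fourier Anal. Appl., {\bf25} (2019), 2356--2418.

\bibitem{AH} P. Auscher and T. Hyt\"onen, Orthonormal bases of regular wavelets
in spaces of homogeneous type, Appl. Comput. Harmon. Anal., {\bf34} (2013),
266--296.

\bibitem{AY} P. Auscher and Q. X. Yang, BCR algorithm and the $T(b)$ theorem,
Publ. Mat., {\bf53} (2009), 179--196.

\bibitem{BCR} G. Beylkin, R. Coifman and V. Rokhlin, Fast wavelet transforms and
numerical algorithms I, Comm. Pure Appl. Math., {\bf44} (1991), 141--183.

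\bibitem{CM} R. R. Coifman and Y. Meyer, A simple proof of a theorem by G. David
and J.-L. Journ\'e on singular integral operators, in: Probability Theory and
Harmonic Analysis, Dekker, New York, 1986, 61--65.

\bibitem{CW} R. R. Coifman and G. Weiss, Analyse Harmonique Non-commutative sur
Certains Espaces Homog\`enes, Lecture Notes in Math., {\bf242}, Springer, Berlin,
1971.

\bibitem{CW2} R. R. Coifman and G. Weiss, Extensions of Hardy spaces and their
use in analysis, Bull. Amer. Math. Soc., {\bf83} (1977), 569--645.

\bibitem{DJ} G. David and J.-L. Journ\'e, A boundedness criterion for
generalized Calder\'on-Zygmund operators, Ann. of Math., {\bf120} (1984),
371--397.

\bibitem{DJS} G. David, J.-L. Journ\'e and S. Semmes, Op\'erateurs de
Calder\'on-Zygmund, fonctions para-accr\'etives et interpolation, Rev. Mat.
Iberoam., {\bf1} (1985), no. 4, 1--56.

\bibitem{DH} J. Dziuba\'nski and A. Hejna, Remark on atomic decompositions for
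the Hardy space $H^1$ in the rational Dunkl setting, Studia Math., {\bf251}
(2020), 89--110.

\bibitem{F} T. Figiel, Singular integral operators: a martingale approach, in:
Geometry of Banach Spaces (Strobl, 1989), London Math. Soc. Lecture Note Ser.,
{\bf158}, Cambridge Univ. Press, 1990, 95--110.

\bibitem{GH} A. Grau de la Herr\'an and T. Hyt\"onen, Dyadic representation and
boundedness of nonhomogeneous Calder\'on-Zygmund operators with mild kernel
regularity, Michigan Math. J., {\bf67} (2018), 757--786.

\bibitem{HLLSW} Y. Han, M.-Y. Lee, J. Li, E. Sawyer and L. Wu, Calder\'on-type
commutators and chamber lifting in the Dunkl setting, arXiv:2605.25808 (2026).

\bibitem{HMY} Y. Han, D. M\"uller and D. Yang, A theory of Besov and
Triebel-Lizorkin spaces on metric measure spaces modeled on
Carnot-Carath\'eodory spaces, Abstr. Appl. Anal., 2008, Article ID 893409.

\bibitem{SHL} M. Shi, Y. Han and Y. Liu, Kernel estimates and Calder\'on-Zygmund
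theory in the $(k,a)$-generalized Laguerre setting, arXiv:2611.31933 (2026).

\bibitem{T1} C. Tan, Ya. Han, Yo. Han, M.-Y. Lee and J. Li, Singular integral
operators, $T1$ theorem, Littlewood-Paley theory and Hardy spaces in Dunkl
setting, arXiv:2204.01886 (2022).

\bibitem{T2} C. Tan, Ya. Han, Yo. Han, M.-Y. Lee and J. Li, Criterion of the
$L^2$-boundedness in Dunkl setting, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5),
{\bf26} (2025), 259--299.

\end{thebibliography}

\end{document}
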